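\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Fe}{F^e_*}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\BigC}{Big}
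\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}

\title{Optimal Lipschitz bounds for the $F$-signature function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Pande showed that the $F$-signature $s_X$ is locally Lipschitz on the big cone of a normal projective variety $X$ in positive characteristic. We prove a global form of this statement with the optimal constant: if $L\le L'\le\lambda L$ are big classes, then $|s_X(L)-s_X(L')|\le\frac34(1-\lambda^{-1})T_X(L)$, where $T_X(L)$ is the threshold at which $-K_X-tL$ stops being effective. The number $3/4$ is best possible in every characteristic and every dimension at least two. We also extend $s_X$ across the boundary of the big cone, and prove sharp multiplicative bounds on Mori chambers. Finally, we show that $s_X$ has no general convexity property: on a slice of the ample cone it can approximate any non-negative continuous function.
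\end{abstract}

\maketitle

\section{Introduction}

The $F$-signature of an $F$-finite local domain $R$ of characteristic $p>0$ records which proportion of the module $\Fe R$ is free when $e$ is large. It goes back to \cite{SVdB,HL}, it exists by \cite{Tuc}, and it is non-zero exactly for strongly $F$-regular rings \cite{AL}.

Applied to the cones over a projective variety $X$, this invariant becomes a function of the polarization. That function was studied by Von Korff for toric varieties \cite{VK}, and by Lee and Pande on the ample cone \cite{LP24} and then on the big cone \cite{LP26}. For a big Cartier divisor $L$ on a normal projective variety of dimension $d$, they set
\begin{equation}\label{eq:def}
s_X(L)=\lim_{e\to\infty}\frac1{p^{e(d+1)}}\sum_{m\ge0}\dim_k\frac{H^0(mL)}{I_e(mL)},
\end{equation}
where $I_e(mL)$ consists of the sections that do not split off a copy of $\cO_X$ from $\Fe\cO_X(mL)$. Their main theorem \cite[Theorem A]{LP26} says that the limit exists and defines a locally Lipschitz function on the big cone, homogeneous of degree $-1$. Its Lipschitz constants are assembled from the dimension, a choice of norm, bounds for the volume, and the distance to the boundary of the cone.

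\subsection{The optimal Lipschitz constant}
We show that all of these can be dispensed with, and we find the best constant. Write $L\le L'$ when $L'-L$ is pseudo-effective. After rescaling one of them, any two big classes satisfy $L\le L'\le\lambda L$ for some $\lambda\ge1$; the least possible value of $\log\lambda$ is their distance in the Hilbert metric of the big cone. By homogeneity, a bound for $s_X(L)-s_X(L')$ must contain a factor of degree $-1$. We use the following one, which does not involve the Frobenius map.

\begin{dfn}\label{dfn:T}
For a big $\QQ$-Cartier $\QQ$-divisor $L$, let $T_X(L)$ be the supremum of the rational $t\ge0$ for which $-K_X-tL$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor. We put $T_X(L)=0$ if there is no such $t$.
\end{dfn}

This function extends continuously to real big classes.

\begin{thmA}
Let $X$ be a normal projective variety over an algebraically closed field of characteristic $p>0$.
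\begin{enumerate}
\item \textnormal{(Theorem \ref{thm:main})} There are order-reversing functions $U,V$ on the big cone, homogeneous of degree $-1$, such that $s_X=U-V$ and $0\le V\le U\le\frac34T_X$.
\item \textnormal{(Theorem \ref{thm:main})} If $L\le L'\le\lambda L$ are big real classes, then
\[
|s_X(L)-s_X(L')|\le\frac34\Big(1-\frac1\lambda\Big)T_X(L).
\]
\item \textnormal{(Example \ref{eg:sharp})} For every $p$ and every $d\ge2$, there is a smooth toric $d$-fold on which \textnormal{(b)} fails if $3/4$ is replaced by any smaller number.
\end{enumerate}
\end{thmA}

Lee and Pande point out that continuity is much easier for their invariant $\alpha_F$ than for $s_X$, because $\alpha_F$ is monotone. Part (a) makes monotonicity available for $s_X$ as well. It comes from measuring spaces of sections by their span over the subfield $k(X)^{p^e}$, in place of their dimension over $k$. The constant $3/4$ lies deeper. We obtain it by comparing Harder--Narasimhan filtrations of Frobenius pushforwards with the help of Kneser's addition theorem for field extensions, due to Hou, Leung and Xiang \cite{HLX} and, in the inseparable case needed here, to Bachoc, Serra and Z\'emor \cite{BSZ}. Slopes of Frobenius pushforwards were estimated by a different method in \cite{Sun}. In the local setting, a dimension-free inequality between the $F$-signature and $\alpha_F$ was recently found by Luo and Polstra \cite{LuP}.

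\subsection{The boundary of the big cone}
In \cite[\S3.2]{LP26} the Lipschitz estimate in a fixed norm is proved on closed subcones whose non-zero classes are big, and in \cite[Theorem C]{LP26} the lower bound by a constant times the volume is proved on compact sets. A short argument removes both restrictions.

\begin{thmB}[Theorem \ref{thm:boundary}]
Extend $s_X$ by zero to the classes that are not big, and fix a norm on $N^1(X)_\RR$. There is a constant $C$ such that
\[
|s_X(L)-s_X(L')|\le\frac{C\,\|L-L'\|}{\min\{\|L\|,\|L'\|\}^2}\qquad\text{for all non-zero }L,L'\in N^1(X)_\RR .
\]
If $X$ is globally $F$-regular, then $s_X(L)$ lies between two fixed positive multiples of $\vol(L)/\|L\|^{d+1}$ for all $L\ne0$.
\end{thmB}

\subsection{Multiplicative bounds}
One would like to replace $T_X(L)$ in Theorem A by $s_X(L)$ itself, at the price of a constant depending on $d$. This is possible inside a chamber, and impossible across walls.

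\begin{thmC}
\leavevmode
\begin{enumerate}
\item \textnormal{(Theorem \ref{thm:chamber})} Let $\cC$ be the nef cone of $X$, or a closed Mori chamber if $X$ is a Mori dream space. If $L$ is big, $\lambda>1$, and both $L'-L$ and $\lambda L-L'$ lie in $\cC$, then
\[
\lambda^{-(d+1)}s_X(L)\le s_X(L')\le\lambda^d s_X(L).
\]
\item \textnormal{(Example \ref{eg:exponents})} For Mori chambers, both exponents are optimal for every $d\ge2$.
\item \textnormal{(Example \ref{eg:walls})} On smooth toric varieties of any fixed dimension $d\ge2$, the ratio $s_X(L')/s_X(L)$ for big classes $L\le L'\le2L$ is unbounded.
\end{enumerate}
\end{thmC}

Part (a) is a bigraded estimate of Macaulay type. Monotonicity statements of this kind for Hilbert--Kunz density functions of one variable appear in \cite{MM}.

\subsection{Absence of convexity}
The function $\vol^{1/d}$ is concave on the big cone, which by itself forces the volume to be locally Lipschitz there. No inequality of this sort lies behind Theorem A.

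\begin{thmD}[Theorem \ref{thm:universal}]
Let $\psi\colon[0,1]^r\to\RR_{\ge0}$ be continuous and let $\varepsilon>0$. In every positive characteristic there are a globally $F$-regular projective variety $X$ of Picard rank $r+1$ and an affine map $\iota\colon[0,1]^r\to\Amp(X)$, with image spanning $N^1(X)_\RR$, such that $|s_X\circ\iota-\psi|<\varepsilon$.
\end{thmD}

In particular, $s_X$ can have arbitrarily many local maxima on a segment of ample classes. The construction transfers to varieties the irregular behavior of Hilbert functions of Artinian Gorenstein algebras, which was discovered by Stanley \cite{Sta}; see also \cite{Boij}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the tools. The estimates of Theorems A, B and C are proved in Sections \ref{sec:main}, \ref{sec:boundary} and \ref{sec:chambers}. All the sharpness statements come from one family of toric varieties, computed in Section \ref{sec:examples}. Theorem D is proved in Section \ref{sec:universal}.

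\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $X$ is a normal projective variety over $k$ of dimension $d\ge1$, with function field $\KK$. We write $q=p^e$, so that $[\KK:\KK^q]=q^d$.

\subsection{Functions on the big cone}
A function $\Phi$ on $\BigC(X)$ is \emph{order-reversing} if $L\le L'$ implies $\Phi(L')\le\Phi(L)$. If it is also homogeneous of degree $-1$, then
\begin{equation}\label{eq:sandwich}
L\le L'\le\lambda L\quad\Longrightarrow\quad\lambda^{-1}\Phi(L)\le\Phi(L')\le\Phi(L).
\end{equation}
The next lemma is the argument used for $\alpha_F$ in \cite[\S4.3]{LP26}.

\begin{lem}\label{lem:extend}
Let $\Phi$ be a non-negative function on big $\QQ$-Cartier $\QQ$-divisors. Suppose that $\Phi(tL)=\Phi(L)/t$ for $t\in\QQ_{>0}$, and that $\Phi(L')\le\Phi(L)$ whenever $L'-L$ is big. Then $\Phi$ is induced by a unique locally Lipschitz function on $\BigC(X)$, which is order-reversing and homogeneous of degree $-1$.
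\end{lem}

\begin{proof}
If $L\le L'$, then $(1+\varepsilon)L'-L$ is big for all rational $\varepsilon>0$, so $\Phi(L')\le\Phi(L)$. Thus $\Phi$ depends only on the numerical class, and \eqref{eq:sandwich} holds for rational classes. Every big real class has a neighborhood on which, for some constant $c$, one has $(1-c\|L-L'\|)L\le L'\le(1+c\|L-L'\|)L$. By \eqref{eq:sandwich}, $\Phi$ is bounded and Lipschitz on the rational points of a smaller neighborhood. The remaining assertions follow by continuity.
\end{proof}

The lemma applies to $T_X$. This function is finite, since for an ample divisor $A$,
\begin{equation}\label{eq:Tbound}
T_X(L)\le\frac{|K_X\cdot A^{d-1}|}{L\cdot A^{d-1}}.
\end{equation}

\subsection{Frobenius splittings and the $F$-signature}
For a Weil divisor $D$ we regard $H^0(D)=H^0(X,\cO_X(D))$ as a subspace of $\KK$, and put
\[
I_e(D)=\{f\in H^0(D)\mid\varphi(\Fe f)=0\text{ for all }\varphi\in\Hom(\Fe\cO_X(D),\cO_X)\}.
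\]
Let $a_e(D)=\dim_kH^0(D)/I_e(D)$. Directly from the definition,
\begin{equation}\label{eq:ideal}
H^0(D')\cdot I_e(D)\subseteq I_e(D+D').
\end{equation}
Set $D^*=(1-q)K_X-D$. Duality for the Frobenius map \cite[\S4.1]{SS} identifies the dual of the reflexive sheaf $\Fe\cO_X(D)$ with $\Fe\cO_X(D^*)$. The number $a_e(D)$ is the rank of the pairing between the global sections of these two sheaves. Hence
\begin{equation}\label{eq:dual}
a_e(D)=a_e(D^*).
\end{equation}
If $L$ is a big Cartier divisor, then by Definition \ref{dfn:T},
\begin{equation}\label{eq:vanish}
H^0\big((mL)^*\big)=0\quad\text{and}\quad a_e(mL)=0\qquad\text{for }m>(q-1)T_X(L).
\end{equation}

\begin{thm}[{\cite[Theorems A, B, C and \S4]{LP26}}]\label{thm:LP}
The limit \eqref{eq:def} exists and defines a continuous function on $\BigC(X)$, homogeneous of degree $-1$. It is positive if $X$ is globally $F$-regular, and zero otherwise. In the first case there is a positive order-reversing function $\alpha_F$ on $\BigC(X)$, homogeneous of degree $-1$, with $s_X\ge\vol\cdot\,\alpha_F^{d+1}/(d+1)!$.
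\end{thm}

\subsection{Slopes}\label{ss:slopes}
By a \emph{degree function} we mean an additive map $\deg\colon\Cl(X)\to\RR$ that is non-negative on effective divisors. It gives each non-zero torsion-free sheaf $\cE$ a degree $\deg c_1(\cE)$ and a slope.

Harder--Narasimhan filtrations exist in this generality, by the argument for movable curve classes in \cite{GKP}. We recall the one point that needs care. The slopes of the subsheaves of $\cE$ have a finite supremum $\mu$, because $\cE$ embeds in a sum of copies of a line bundle. Let $n$ be the largest rank for which the slopes of saturated subsheaves of rank $n$ have supremum $\mu$. If two distinct such subsheaves have slope greater than $\mu-\varepsilon$, then their sum has rank greater than $n$ and slope at least $\mu-2\varepsilon$. This is impossible for small $\varepsilon$. So $\mu$ is attained by a unique saturated subsheaf of rank $n$, and the usual construction proceeds.

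We write $\cE^{\ge\mu}$ for the step of the filtration formed by the slopes at least $\mu$. As usual, any map $\cE\to\cE'$ sends $\cE^{\ge\mu}$ into $\cE'^{\ge\mu}$. In particular all global sections of $\cE$ lie in $\cE^{\ge0}$. We also need the following formulas; compare \cite{Kur}.

\begin{lem}\label{lem:chern}
For every Weil divisor $D$,
\[
\deg\Fe\cO_X(D)=\deg\Fe\cO_X+q^{d-1}\deg D,\qquad\deg\Fe\cO_X=\tfrac12(q-1)q^{d-1}\deg K_X .
\]
\end{lem}

\begin{proof}
For a prime divisor $E$, the sheaf $\Fe\cO_X(D+E)/\Fe\cO_X(D)$ has length $[k(E):k(E)^q]=q^{d-1}$ at the generic point of $E$. This gives the first formula. The second follows by taking $D=(1-q)K_X$, for which $\Fe\cO_X(D)$ is dual to $\Fe\cO_X$.
\end{proof}

\subsection{Kneser's theorem for field extensions}
For subspaces $S,W$ of a field, $SW$ denotes the span of the products. The following is a form of the theorem of \cite{HLX,BSZ}. We include its proof, which is Hamidoune's isoperimetric argument as adapted to fields in \cite{BSZ}.

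\begin{lem}\label{lem:kneser}
Let $\KK/\KK_0$ be a finite field extension and let $0\ne S\subsetneq\KK$ be a $\KK_0$-subspace. There is an intermediate field $\KK'$ with $S\KK'\ne\KK$ such that every non-zero $\KK_0$-subspace $W$ with $SW\ne\KK$ satisfies
\[
\dim SW\ge\dim S+\dim W-\dim\KK',
\]
where dimensions are taken over $\KK_0$.
\end{lem}

\begin{proof}
Let $N=\dim\KK$. Call $W$ admissible if $W\ne0$ and $SW\ne\KK$. Let $c$ be the minimum of $\dim SW-\dim W$ over admissible $W$. Call a minimizer of least dimension an \emph{atom}, and let $a$ be that dimension.

Take orthogonal complements for the form $(x,y)\mapsto\ell(xy)$, where $\ell\colon\KK\to\KK_0$ is a non-zero linear map. If $A$ is an atom, then $W=(SA)^\perp$ is non-zero and $SW\subseteq A^\perp$. So $W$ is a minimizer of dimension $N-a-c$, and therefore $2a+c\le N$.

Let $A,B$ be atoms with $A\cap B\ne0$. Since $A\cap B$ is admissible,
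\[
\dim S(A+B)\le\dim SA+\dim SB-\dim S(A\cap B)\le\dim(A+B)+c<2a+c\le N .
\]
Thus $A+B$ is admissible, and the first two inequalities must be equalities. Hence $A\cap B$ is a minimizer, and $A=B$.

Non-zero multiples of atoms are atoms, so some atom $\KK'$ contains $1$. For $0\ne x\in\KK'$, the atoms $x^{-1}\KK'$ and $\KK'$ both contain $1$, so they coincide. Therefore $\KK'$ is a field, and $c=\dim S\KK'-\dim\KK'\ge\dim S-\dim\KK'$.
\end{proof}

\section{The optimal Lipschitz constant}\label{sec:main}

In this section we prove the first two parts of Theorem A.

\begin{thm}\label{thm:main}
There are order-reversing functions $U,V$ on $\BigC(X)$, homogeneous of degree $-1$, with
\[
s_X=U-V\qquad\text{and}\qquad0\le V\le U\le\tfrac34T_X .
\]
Consequently, big real classes $L\le L'\le\lambda L$ satisfy
\[
-\Big(1-\frac1\lambda\Big)\Big(\frac34T_X(L)-s_X(L)\Big)\le s_X(L)-s_X(L')\le\Big(1-\frac1\lambda\Big)\frac34T_X(L).
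\]
\end{thm}

\subsection{A monotone decomposition}
For a $k$-subspace $W\subseteq\KK$, put
\[
\rho_e(W)=\dim_{\KK^q}\KK^qW\le q^d .
\]
Thus $\rho_e(H^0(D))$ is the rank of the subsheaf of $\Fe\cO_X(D)$ generated by global sections.

\begin{lem}\label{lem:rank}
For every Weil divisor $D$, we have $a_e(D)=\rho_e(H^0(D))-\rho_e(I_e(D))$.
\end{lem}

\begin{proof}
Choose $f_1,\dots,f_a\in H^0(D)$ giving a basis of $H^0(D)/I_e(D)$. They span $\KK^qH^0(D)$ modulo $\KK^qI_e(D)$. By the definition of $I_e(D)$, there are maps $\varphi_i\colon\Fe\cO_X(D)\to\cO_X$ with $\varphi_i(\Fe f_j)=\delta_{ij}$. At the generic point, $\varphi_i$ is an additive map $\KK\to\KK$ with $\varphi_i(c^qf)=c\varphi_i(f)$. It kills $I_e(D)$, and hence $\KK^qI_e(D)$. So the $f_j$ are linearly independent over $\KK^q$ modulo $\KK^qI_e(D)$.
\end{proof}

We apply the lemma to the dual divisor. Set
\[
u_e(D)=\rho_e(H^0(D^*)),\qquad v_e(D)=\rho_e(I_e(D^*)).
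\]
These numbers depend only on the linear equivalence class of $D$. By \eqref{eq:ideal}, they do not increase when an effective divisor is added to $D$. By \eqref{eq:dual} and Lemma \ref{lem:rank},
\begin{equation}\label{eq:uv}
a_e(D)=u_e(D)-v_e(D),\qquad0\le v_e(D)\le u_e(D)\le q^d .
\end{equation}
For a big Cartier divisor $L$ with $H^0(L)\ne0$, define
\[
U(L)=\limsup_{e\to\infty}\frac1{q^{d+1}}\sum_{m\ge1}u_e(mL),\qquad V(L)=\limsup_{e\to\infty}\frac1{q^{d+1}}\sum_{m\ge1}v_e(mL).
\]

\begin{prop}\label{prop:decomp}
These formulas define continuous order-reversing functions on $\BigC(X)$, homogeneous of degree $-1$, with $s_X=U-V$ and $0\le V\le U\le T_X$.
\end{prop}

\begin{proof}
For $L$ as above, \eqref{eq:vanish} and \eqref{eq:uv} give $0\le V(L)\le U(L)\le T_X(L)$. The difference of the two sequences converges to $s_X(L)$, so $U(L)-V(L)=s_X(L)$. Since $u_e(mL)$ is non-increasing in $m$ and bounded by $q^d$,
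\[
0\le\sum_{m\ge1}u_e(mL)-n\sum_{m\ge1}u_e(mnL)\le nq^d\qquad\text{for all }n\ge1 .
\]
Hence $U(nL)=U(L)/n$, and $U$ extends by homogeneity to all big $\QQ$-Cartier $\QQ$-divisors. If $L'-L$ is big, then after passing to a common multiple we may assume that $L$ and $L'-L$ are Cartier and have sections. Then $u_e(mL')\le u_e(mL)$ for all $m\ge1$, so $U(L')\le U(L)$. The same reasoning applies to $V$. Now use Lemma \ref{lem:extend}.
\end{proof}

\subsection{The rank generated by global sections}
Proposition \ref{prop:decomp} already gives Theorem \ref{thm:main} with $1$ in place of $3/4$. To improve this, we show that $u_e(mL)$ decays at least linearly as $m$ approaches $qT_X(L)$.

\begin{prop}\label{prop:generic}
Let $\deg$ be a degree function with $\kappa:=\deg(-K_X)>0$, and let $A$ be an effective very ample divisor. If $H^0(D)\ne0$, then for all $e,j\ge1$,
\[
\frac{\rho_e(H^0(D))}{q^d}\le\frac1j+\frac{2\deg(D+jA)}{(q-1)\kappa}.
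\]
\end{prop}

\begin{proof}
Put $N=q^d$ and $v=\lceil\rho_e(H^0(D))-N/j\rceil$. We may assume $v>0$, as the claim is clear otherwise. Let $D'=D+jA$ and $S=\KK^qH^0(D')$. All dimensions below are over $\KK^q$. Note that $\dim S\ge\rho_e(H^0(D))\ge v$.

We first claim that every non-zero $\KK^q$-subspace $W\subseteq\KK$ satisfies
\begin{equation}\label{eq:growth}
\dim SW\ge\min\{N,\ \dim W+v\}.
\end{equation}
We may assume $SW\ne\KK$. Let $\KK'$ be the field given by Lemma \ref{lem:kneser}. The space $Z=H^0(A)$ contains $1$ and generates $\KK$ as a field. Since $S\supseteq fZ^j$ for a non-zero $f\in H^0(D)$, and $S\KK'\ne\KK$, we have $\KK'Z^j\ne\KK$. If $\KK'Z^i=\KK'Z^{i+1}$, then this space is a field containing $Z$, and so equals $\KK$. Hence the chain $\KK'\subseteq\KK'Z\subseteq\dots\subseteq\KK'Z^j$ is strictly increasing, and $[\KK:\KK']>j$. Thus $\dim\KK'<N/j$, and Lemma \ref{lem:kneser} gives \eqref{eq:growth}.

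Now let $\mu_1\ge\dots\ge\mu_N$ and $\mu_1'\ge\dots\ge\mu_N'$ be the Harder--Narasimhan slopes, repeated according to rank, of $\cE=\Fe\cO_X$ and $\cE'=\Fe\cO_X(D')$. The generic fiber of a subsheaf of either one is a $\KK^q$-subspace of $\KK$. The generic fiber of $\cE'^{\ge0}$ contains $S$, so
\[
\mu_1',\dots,\mu_v'\ge0 .
\]
Let $1\le i\le N-v$, and let $W$ be the generic fiber of $\cE^{\ge\mu_i}$; it has dimension at least $i$. Multiplication by any element of $H^0(D')$ is a map $\cE\to\cE'$, and it sends $\cE^{\ge\mu_i}$ into $\cE'^{\ge\mu_i}$. So the generic fiber of $\cE'^{\ge\mu_i}$ contains $SW$, which has dimension at least $i+v$ by \eqref{eq:growth}. In other words,
\[
\mu_{i+v}'\ge\mu_i\qquad(1\le i\le N-v).
\]
Adding these inequalities, and using that the $\mu_i$ are non-increasing, we find
\[
\deg\cE'\ge\sum_{i=1}^{N-v}\mu_i\ge\Big(1-\frac vN\Big)\deg\cE .
\]
By Lemma \ref{lem:chern}, this says that $q^{d-1}\deg D'\ge\frac vN\cdot\frac12(q-1)q^{d-1}\kappa$, which proves the proposition.
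\end{proof}

It remains to choose a degree function adapted to $L$.

\begin{lem}\label{lem:HB}
Let $L$ be a big Cartier divisor with $T_X(L)>0$. There is a degree function with $\deg L=1$ and $\deg(-K_X)=T_X(L)$.
\end{lem}

\begin{proof}
For $D\in\Cl(X)_\QQ$, let $\tau(D)$ be the supremum of the $t\in\QQ$ for which $D-tL$ is the class of an effective $\QQ$-divisor. Such $t$ exist because $L$ is big, and they are bounded above, as one sees by intersecting with ample divisors. The function $\tau$ is superadditive and positively homogeneous, with $\tau(\pm L)=\pm1$ and $\tau(-K_X)=T_X(L)$. The Hahn--Banach theorem, which holds for real-valued functionals on $\QQ$-vector spaces, gives a $\QQ$-linear map $\deg\ge\tau$ that agrees with $\tau$ at $-K_X$. It is non-negative on effective divisors, and $\deg(\pm L)\ge\pm1$ forces $\deg L=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
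For the first assertion it suffices, by Proposition \ref{prop:decomp}, to prove $U(L)\le\frac34T$ for a big Cartier divisor $L$ with $H^0(L)\ne0$ and $T:=T_X(L)>0$. Take the degree function of Lemma \ref{lem:HB}, so that $\deg(mL)^*=(q-1)T-m$. By \eqref{eq:vanish}, $u_e(mL)=0$ for $m>(q-1)T$. For the other values of $m$, Proposition \ref{prop:generic} gives
\[
\frac{u_e(mL)}{q^d}\le\min\Big\{1,\ \frac1j+2\Big(1-\frac m{(q-1)T}\Big)+\frac{2j\deg A}{(q-1)T}\Big\}.
\]
Sum over $m$, divide by $q$, let $e\to\infty$, and then let $j\to\infty$. The result is
\[
U(L)\le\int_0^T\min\Big\{1,\ 2\Big(1-\frac tT\Big)\Big\}\,dt=\frac34T .
\]

If $L\le L'\le\lambda L$, then \eqref{eq:sandwich} places $U(L)-U(L')$ between $0$ and $(1-\lambda^{-1})U(L)$, and likewise for $V$. Subtracting, and using $V(L)=U(L)-s_X(L)$, gives the second assertion.
\end{proof}

\section{Extension across the boundary}\label{sec:boundary}

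In this section we fix a norm on $N^1(X)_\RR$. The letter $C$ denotes constants that depend only on $X$ and the norm.

\begin{thm}\label{thm:boundary}
Put $s_X(L)=0$ when $L\ne0$ is not big. Then
\[
|s_X(L)-s_X(L')|\le\frac{C\,\|L-L'\|}{\min\{\|L\|,\|L'\|\}^2}\qquad\text{and}\qquad s_X(L)\le\frac{C\vol(L)}{\|L\|^{d+1}}
\]
for all non-zero $L,L'\in N^1(X)_\RR$. If $X$ is globally $F$-regular, there is also $c>0$ with $s_X(L)\ge c\vol(L)/\|L\|^{d+1}$ for all $L\ne0$.
\end{thm}

Near the boundary the volume is small, and it is better to count sections over $k$, as in \cite{LP24,LP26}. Put $\Theta(L)=T_X(L)^{d+1}\vol(L)/(d+1)!$.

\begin{lem}\label{lem:theta}
If $L\le L'\le\lambda L$ are big, then $s_X(L)\le\Theta(L)$ and
\[
|s_X(L)-s_X(L')|\le(\lambda^d-\lambda^{-1})\,\Theta(L).
\]
\end{lem}

\begin{proof}
Suppose first that $L,L'$ are Cartier and $L'-L$ is effective. Then $a_e(mL)\le h^0(mL)$, and \eqref{eq:ideal} gives $a_e(mL')-a_e(mL)\le h^0(mL')-h^0(mL)$. By \eqref{eq:vanish}, only the terms with $m\le qT_X(L)$ contribute to $s_X(L)$ and $s_X(L')$. Summing over these, we get $s_X(L)\le\Theta(L)$ and
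\[
s_X(L')-s_X(L)\le\frac{T_X(L)^{d+1}}{(d+1)!}\big(\vol(L')-\vol(L)\big).
\]
By homogeneity and continuity this holds for all big $L\le L'$. Apply it to $L\le L'$ and to $L'\le\lambda L$, using $\vol(L)\le\vol(L')\le\lambda^d\vol(L)$ and $T_X(L')\le T_X(L)$. It shows that both $s_X(L')-s_X(L)$ and $\lambda^{-1}s_X(L)-s_X(L')$ are at most $(\lambda^d-1)\Theta(L)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
On the pseudo-effective cone, $\|L\|$ is comparable to the linear function $L\cdot A^{d-1}$ for an ample $A$. So $T_X(L)\le C/\|L\|$ by \eqref{eq:Tbound}, and the upper bound for $s_X$ follows from Lemma \ref{lem:theta}.

Let $L$ be big, and let $\delta\le\|L\|$ be its distance to the complement of the big cone. The Lipschitz estimate for the volume \cite[Theorem 2.2.44]{Laz} gives $\vol(L)\le C\delta\|L\|^{d-1}$. Hence
\begin{equation}\label{eq:delta}
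s_X(L)\le\Theta(L)\le C\delta/\|L\|^2 .
\end{equation}
This proves the first inequality of the theorem when $L'$ is not big.

Next let $\|L'-L\|=\varepsilon\delta$ with $0<\varepsilon\le1/2$. Then both $L$ and $L'$ lie between $(1-\varepsilon)L$ and $(1+\varepsilon)L$. Comparing each with $(1-\varepsilon)L$ by Lemma \ref{lem:theta}, and using \eqref{eq:delta}, we obtain
\[
|s_X(L)-s_X(L')|\le C\varepsilon\,\Theta(L)\le C\|L-L'\|/\|L\|^2 .
\]
For arbitrary big $L,L'$, integrate this local bound along the segment joining them. On that segment the norm is at least $\min\{\|L\|,\|L'\|\}/C$, since it is comparable to a linear function.

Finally, choose an ample class $B$ with $L\le B$ whenever $\|L\|\le1$. If $X$ is globally $F$-regular and $L$ is big, then $\alpha_F(L)\ge\alpha_F(B)/\|L\|$. The lower bound now follows from Theorem \ref{thm:LP}.
\end{proof}

\begin{rem}
The extension need not be differentiable. On $\PP^1\times\PP^1$, the theorem shows that $s_X$ takes a value comparable to $\max\{t,0\}$ on the class of bidegree $(t,1)$, for $t$ near $0$.
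\end{rem}

\section{Multiplicative bounds on chambers}\label{sec:chambers}

In this section we prove the first part of Theorem C. For Mori dream spaces we follow \cite{HK}.

\begin{thm}\label{thm:chamber}
Let $\cC$ be the nef cone of $X$, or a closed Mori chamber if $X$ is a Mori dream space. If $L$ is big, $\lambda>1$, and $L'-L,\ \lambda L-L'\in\cC$, then $\lambda^{-(d+1)}s_X(L)\le s_X(L')\le\lambda^ds_X(L)$.
\end{thm}

\begin{lem}\label{lem:macaulay}
Let $A,B$ be Cartier divisors such that $R=\bigoplus_{a,b\ge0}H^0(aA+bB)$ is a finite module over $P=\Sym H^0(A)\otimes\Sym H^0(B)$. There is an integer $c$ such that for all $e$ and all $a,b>c$,
\[
a_e\big(aA+(b+1)B\big)\le\Big(1+\frac d{b-c}\Big)\,a_e(aA+bB).
\]
\end{lem}

\begin{proof}
Write $P=k[x,y]$, where the variables $x$ have bidegree $(1,0)$ and the variables $y$ have bidegree $(0,1)$. Present $R$ as a quotient of a finite free bigraded $P$-module, and fix a monomial order. The standard monomials of $R$ form a finite disjoint union of sets $w_i\cdot\mathrm{Mon}(Z_i)$, where $w_i$ is a monomial and $\mathrm{Mon}(Z_i)$ is the set of monomials in a subset $Z_i$ of the variables (a Stanley decomposition). Let $c$ bound both degrees of all the $w_i$.

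Only those $Z_i$ with variables of both kinds contribute in bidegrees $a,b>c$. Such a $Z_i$ has at most $d+2$ elements, because $\dim R_{m,m}=O(m^d)$. So the number $n_i$ of its $y$-variables is at most $d+1$.

By \eqref{eq:ideal}, $I_e=\bigoplus I_e(aA+bB)$ is a submodule of $R$. The standard monomials of $R/I_e$ therefore form the union of sets $w_i\cdot\Gamma_i$, where $\Gamma_i\subseteq\mathrm{Mon}(Z_i)$ is closed under division. Let $h_i(\alpha,\beta)$ be the number of elements of $\Gamma_i$ of bidegree $(\alpha,\beta)$. Count the pairs $(M,y_l)$ with $M\in\Gamma_i$ of bidegree $(\alpha,\beta+1)$, each weighted by the exponent of $y_l$ in $M$. Every $M$ contributes $\beta+1$. The pairs with a given quotient $M/y_l\in\Gamma_i$ contribute at most $\beta+n_i$. Hence
\[
(\beta+1)\,h_i(\alpha,\beta+1)\le(\beta+1+d)\,h_i(\alpha,\beta).
\]
Take $(\alpha,\beta)=(a,b)-\deg w_i$, so that $\beta\ge b-c$, and sum over $i$.
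\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chamber}]
We claim that
\begin{equation}\label{eq:harnack}
s_X(A+\lambda B)\le\lambda^ds_X(A+B)\qquad\text{if }A,B\in\cC\text{ and }A+B\text{ is big}.
\end{equation}
By continuity and homogeneity, we may assume that $\lambda=v/u$ with $u,v$ positive integers, and that $A,B$ are sufficiently divisible Cartier divisors in the interior of $\cC$. If $\cC$ is the nef cone, they are base point free. If $\cC$ is a Mori chamber, their bigraded section ring is that of two base point free divisors on the corresponding birational model. In both cases the hypothesis of Lemma \ref{lem:macaulay} holds. As $1+d/n\le(1+1/n)^d$, the lemma gives
\[
a_e\big(m(uA+vB)\big)\le\Big(\frac{mv-c}{mu-c}\Big)^d\,a_e\big(m(uA+uB)\big)\qquad\text{for }m>c\text{ and all }e .
\]
The factor tends to $\lambda^d$ as $m\to\infty$, and any fixed number of terms can be dropped from \eqref{eq:def}. This proves \eqref{eq:harnack}.

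Now put $A=(\lambda L-L')/(\lambda-1)$ and $B=(L'-L)/(\lambda-1)$. Then $L=A+B$ and $L'=A+\lambda B$, so \eqref{eq:harnack} is the upper bound. Applied to the pair $(\lambda B,A)$ it gives $s_X(\lambda L)\le\lambda^ds_X(L')$, which is the lower bound.
\end{proof}

\section{Sharpness}\label{sec:examples}

In this section we fix $d\ge2$ and $r\ge1$. Let $X_r$ be the $\PP^1$-bundle $\PP(\cO\oplus\cO(r,\dots,r))$ over $(\PP^1)^{d-1}$. Let $M$ be the pullback of $\cO(1,\dots,1)$, and let $E$ and $H\sim E+rM$ be the two disjoint sections. Then $H$ is big and base point free, and $-K_{X_r}\sim E+H+2M$. Put $\Lambda(y)=\max\{0,\min\{y,2-y\}\}$.

\begin{lem}\label{lem:toric}
For $\varepsilon>-1$,
\[
s_{X_r}(H+\varepsilon E)=\iint\Lambda(ry)^{d-1}\,dy\,dz ,
\]
where the integral is over the region $y\ge0$, \ $0\le z\le1$, \ $0\le y+\varepsilon(y+z)\le1$.
\end{lem}

\begin{proof}
On a smooth projective toric variety, $a_e(D)$ is the number of monomials of degree $D$ in the Cox ring with all exponents less than $q$; this is the multiplicity of $\cO_X$ in the decomposition of $\Fe\cO_X(D)$ into line bundles \cite{Tho,Ach}. By continuity we may take $\varepsilon=b/a$ with $a,b\in\ZZ$ and $a>0$. Consider a monomial of degree $m(aH+bE)$, and let $j$ be the exponent of the variable defining $H$. Put $n=ma-j$. The variable defining $E$ has exponent $n+mb=n+\varepsilon(n+j)$, and the two variables of each factor $\PP^1$ have total degree $rn$. For each factor this leaves $q\Lambda((rn+1)/q)$ choices. With $y=n/q$ and $z=j/q$, the sum in \eqref{eq:def} becomes a Riemann sum for $1/a$ times the stated integral.
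\end{proof}

For $r=1$ and $\varepsilon\ge0$, the region has $y\le1$, so $\Lambda(y)=y$ on it. Therefore
\begin{equation}\label{eq:explicit}
s_{X_1}(H+\varepsilon E)=\frac1d\int_0^1\Big(\frac{\max\{1-\varepsilon z,0\}}{1+\varepsilon}\Big)^d dz .
\end{equation}

\begin{eg}\label{eg:sharp}
On $X_1$ we have $-K_{X_1}-tH\sim_\QQ(2-t)H+M$. This is effective for $t\le2$, and negative on the fibers of the $\PP^1$-bundle for $t>2$. So $T_{X_1}(H)=2$. Take $L=H$ and $L'=H+\varepsilon E$. Since $H-E\sim M$ is effective, $L\le L'\le\lambda L$ with $\lambda=1+\varepsilon$. By \eqref{eq:explicit},
\[
s_{X_1}(L)-s_{X_1}(L')=\varepsilon\int_0^1(1+z)\,dz+O(\varepsilon^2)=\frac32\varepsilon+O(\varepsilon^2),
\]
while $(1-\lambda^{-1})T_{X_1}(L)=2\varepsilon+O(\varepsilon^2)$. The ratio tends to $3/4$ as $\varepsilon\to0$.
\end{eg}

\begin{eg}\label{eg:exponents}
The divisor $E\cong(\PP^1)^{d-1}$ in $X_1$ can be blown down along one of its rulings, and $H$ is the pullback of a nef class. So $H$ and $E$ lie in a common closed Mori chamber. For $b\ge a>0$, \eqref{eq:explicit} gives
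\[
s_{X_1}(aH+bE)=\frac{a^d}{d(d+1)\,b\,(a+b)^d}.
\]
Take $L=H+bE$ and let $b\to\infty$. The ratio $s_{X_1}(L')/s_{X_1}(L)$ tends to $\lambda^d$ for $L'=\lambda H+bE$, and to $\lambda^{-(d+1)}$ for $L'=H+\lambda bE$. We do not know whether the exponents can be improved for the nef cone alone.
\end{eg}

\begin{eg}\label{eg:walls}
On $X_r$ with $r\ge2$, take $L=H-\frac12E$ and $L'=H$, so that $L\le L'\le2L$. Lemma \ref{lem:toric} gives
\[
s_{X_r}(L')=\int_0^\infty\Lambda(ry)^{d-1}dy=\frac2{dr},\qquad s_{X_r}(L)=\int_0^\infty y\,\Lambda(ry)^{d-1}dy=\frac2{dr^2}.
\]
The ratio is $r$.
\end{eg}

\section{Approximation of arbitrary functions}\label{sec:universal}

In this section we prove Theorem D. The dimension of the varieties is not bounded.

\begin{thm}\label{thm:universal}
Let $r\ge1$, let $\psi\colon[0,1]^r\to\RR_{\ge0}$ be continuous, and let $\varepsilon>0$. There are a globally $F$-regular projective variety $X$ over $k$ of Picard rank $r+1$ and an affine map $\iota\colon[0,1]^r\to\Amp(X)$, with image spanning $N^1(X)_\RR$, such that $|s_X\circ\iota-\psi|<\varepsilon$.
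\end{thm}

Let $B_n$ be the density of a sum of $n$ independent random variables uniform on $[0,1]$. We use two standard properties of this spline, for $n\ge3$.
\begin{itemize}
\item As $Q\to\infty$, the coefficient of $t^m$ in $(1+t+\dots+t^{Q-1})^n$ is $Q^{n-1}(B_n(m/Q)+o(1))$, uniformly in $m$.
\item For each real $\xi$, the numbers $B_n(\xi-i)$ form a probability distribution on $i\in\ZZ$, with mean $\xi-n/2$ and variance $n/12$.
\end{itemize}

Let $P$ be a $\ZZ^{r+1}$-graded polynomial ring with $m_j$ variables of degree $\mathbf e_j$, the $j$-th basis vector. It acts on polynomials by contraction: a monomial $M'$ sends a monomial $M$ to $M/M'$ if $M'$ divides $M$, and to zero otherwise. For a non-zero homogeneous polynomial $f$, the algebra $P/\Ann(f)$ is Artinian Gorenstein, with socle in the degree of $f$.

\begin{lem}\label{lem:realize}
Let $f\ne0$ be a sum of distinct square-free monomials of degree $\mathbf a\in(p-1)\ZZ^{r+1}$, and put $A=P/\Ann(f)$. Let $\mathbf b\in p(p-1)\ZZ^{r+1}$ satisfy $b_j>\max\{2,(p-1)m_j\}$ for all $j$, and put $\mathbf n=\mathbf b+\mathbf a/(p-1)$. There is a globally $F$-regular variety $X$ with a finite map to $Y=\prod_j\PP^{n_j-1}$, inducing $N^1(X)_\RR=N^1(Y)_\RR=\RR^{r+1}$, such that for $L\in\RR_{>0}^{r+1}$,
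\[
s_X(L)=p^{-\dim X}\int_0^\infty\sum_{\mathbf i}\dim_kA_{\mathbf i}\prod_{j=1}^{r+1}B_{n_j}(tL_j-i_j)\,dt .
\]
\end{lem}

\begin{proof}
Let $g$ be obtained from $f$ by replacing each monomial $M$ by $(\prod x^{p-1})/M$, where the product is over all variables of $P$. Then $\deg g=(p-1)\mathbf m-\mathbf a$, and the annihilator of $g$ modulo the $p$-th powers of the variables is $\Ann(f)$.

Choose monomials $W_1,\dots,W_{p-1}$ in disjoint sets of new variables, again with degrees among the $\mathbf e_j$, such that all exponents are $p-1$, $\deg W_1=\mathbf b-\deg g$, and $\deg W_i=\mathbf b$ for $i\ge2$. The enlarged polynomial ring $(S,\fm)$ has $n_j$ variables of degree $\mathbf e_j$. Put
\[
G=gW_1+W_2+\dots+W_{p-1},\qquad J=(\fm^{[p]}:G^{p-1}).
\]
Each $W_i^2$ lies in $\fm^{[p]}$, so $G^{p-1}\equiv(p-1)!\,g\prod W_i$ modulo $\fm^{[p]}$. Hence $S/J=A$. Note also that $G\in J$.

Let $h=z^p-G$ and $R=S[z]/(h)$, with $\deg z=\mathbf b/p$. By Fedder's lemma \cite{Fed}, the splitting ideal $I_e(R)$ at the origin is the image of $(\fm^{[q]},z^q):h^{q-1}$. Put $Q=q/p$. Since $h^Q=z^q-G^Q$, we have $h^{q-1}\equiv\pm G^{(p-1)Q}h^{Q-1}$ modulo $z^q$. Flatness of the Frobenius map of $S$ now gives
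\[
(\fm^{[q]},z^q):h^{q-1}=(J^{[Q]},z^q):h^{Q-1}=(J^{[Q]},h^Q):h^{Q-1}=(J^{[Q]},h),
\]
the last step because $h$ is monic. Thus $I_e(R)=J^{[Q]}R$. These ideals intersect in zero, so $R$ is strongly $F$-regular at the origin. Being positively graded, $R$ is then a normal domain.

Let $X\to Y$ be the degree $p$ cover $z^p=G$. It is normal, and the Frobenius map of $X$ factors through $Y$, so $N^1(X)_\RR=N^1(Y)_\RR$. For $D\in\ZZ^{r+1}$ we have $H^0(X,D)=R_D$. Maps $\Fe\cO_X(D)\to\cO_X$ correspond to degree-preserving $R$-linear maps from the summand $\bigoplus_{D'}\Fe R_{D+qD'}$ of $\Fe R$ to $R$. Therefore $I_e(D)=I_e(R)_D$, and
\[
\sum_Da_e(D)\,\mathbf t^D=\Big(\sum_{l=0}^{p-1}\mathbf t^{l\mathbf b/p}\Big)\Big(\sum_{\mathbf i}\dim_kA_{\mathbf i}\,\mathbf t^{Q\mathbf i}\Big)\prod_j(1+t_j+\dots+t_j^{Q-1})^{n_j}.
\]
With $d=\dim X=\sum(n_j-1)$, it follows that, uniformly in $D$,
\[
a_e(D)=pQ^d\Big(\sum_{\mathbf i}\dim_kA_{\mathbf i}\prod_jB_{n_j}(D_j/Q-i_j)+o(1)\Big).
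\]
Summing along a ray gives the formula. In particular $s_X>0$, so $X$ is globally $F$-regular by Theorem \ref{thm:LP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
After an affine change of variables, we may assume that $\psi$ is defined on $\Omega=[0.6,0.9]^r$. Extend it to a non-negative continuous function on $\RR^r$ that vanishes outside $[1/2,1]^r$. Put $\tilde\psi(\theta)=\psi(\theta)+\psi(\mathbf 1-\theta)$, where $\mathbf 1=(1,\dots,1)$. Then $\tilde\psi=\psi$ on $\Omega$. We will choose a large multiple $a$ of $p-1$, then a large integer $c$, and finally a large $n_{r+1}$.

\emph{Step 1: a Gorenstein algebra with the right Hilbert function.} For $j\le r$, take variables $x_{j,1},\dots,x_{j,2a}$ of degree $\mathbf e_j$. For an integer vector $\mathbf l\in[a,2a]^r$, let $\Sigma_{\mathbf l}$ be the set of square-free monomials of degree $a\mathbf 1$ in the variables $x_{j,s}$ with $s\le l_j$. Take a finite list $(\mathbf l_\beta)$ of such vectors, in which $\mathbf l$ occurs $1+\lfloor c\,2^{-|\mathbf l|-r}\psi(\mathbf l/2a)\rfloor$ times. With new variables $u_\beta$ and $y_{\beta,M}$ of degree $\mathbf e_{r+1}$, put
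\[
f_0=\sum_\beta\sum_{M\in\Sigma_{\mathbf l_\beta}}u_\beta\,y_{\beta,M}\,M .
\]
This is a variant of the trivial extension construction used in \cite{Sta}.

The Gorenstein algebra of $f_0$ is graded by the degree $\mathbf i\in[0,a]^r$ in $x$ and by the bidegree in $(u,y)$. The contraction of $f_0$ by $u_\beta M'$, for a monomial $M'$ in $x$, is non-zero exactly when $M'$ divides a member of $\Sigma_{\mathbf l_\beta}$. Different pairs $(\beta,M')$ give contractions with no monomial in common. So the part of bidegree $(1,0)$ has dimension
\[
w(\mathbf i)=\sum_\beta\prod_{j=1}^r\binom{l_{\beta,j}}{i_j}
\]
in degree $\mathbf i$. By duality, the part of bidegree $(0,1)$ has dimension $w(a\mathbf 1-\mathbf i)$. The parts of bidegree $(0,0)$ and $(1,1)$ are dual to each other and have dimension at most $2^{2ar}$, independently of $c$. Now
\[
\lim_{c\to\infty}\frac{w(\mathbf i)}c=\sum_{\mathbf l}\psi\Big(\frac{\mathbf l}{2a}\Big)\prod_{j=1}^r2^{-l_j-1}\binom{l_j}{i_j}.
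\]
The weights $2^{-l-1}\binom li$, for $l\ge i$, form a negative binomial distribution with mean $2i+1$ and variance $2i+2$. By Chebyshev's inequality, the last sum is $\psi(\mathbf i/a)+o(1)$ as $a\to\infty$, uniformly for $\mathbf i\in[0,a]^r$.

Let $f$ be the product of $f_0$ with $2p-4$ further variables of degree $\mathbf e_{r+1}$, so that its degree is divisible by $p-1$. This multiplies all the dimensions above by $2^{2p-4}$. Let $A$ be the algebra of $f$, let $h(\mathbf i)=\sum_{i'}\dim_kA_{(\mathbf i,i')}$, and put $c'=2^{2p-4}c$. For large $a$, and then large $c$, we have
\begin{equation}\label{eq:step1}
|h(\mathbf i)/c'-\tilde\psi(\mathbf i/a)|<\varepsilon/3\qquad\text{for all }\mathbf i\in\ZZ^r .
\end{equation}

\emph{Step 2: smoothing by the splines.} In Lemma \ref{lem:realize}, take $b_j=2p(p-1)a$ for $j\le r$. Then $n_1=\dots=n_r=n$, where $n=O(a)$ does not depend on $c$. Put
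\[
\gamma(\xi)=\sum_{\mathbf i}h(\mathbf i)\prod_{j=1}^rB_n(\xi_j-i_j),\qquad\xi(\theta)=a\theta+\frac n2\mathbf 1 .
\]
The number $\gamma(\xi(\theta))$ is an average of $h$ over a distribution with mean $a\theta$ and variance $O(a)$. So for large $a$, Chebyshev's inequality and \eqref{eq:step1} give
\begin{equation}\label{eq:step2}
|\gamma(\xi(\theta))/c'-\psi(\theta)|<2\varepsilon/3\qquad\text{for }\theta\in\Omega .
\end{equation}

\emph{Step 3: localizing the integral.} Fix $a$ and $c$, and let $b_{r+1}$, and hence $n'=n_{r+1}$, tend to infinity. For each fixed $i'\ge0$, the probability measure $\frac{n'}2B_{n'}(tn'/2-i')\,dt$ converges weakly to the point mass at $t=1$. Lemma \ref{lem:realize} therefore shows that
\[
p^{\dim X}\,\frac{n'}2\,s_X\big(\xi(\theta),n'/2\big)\longrightarrow\gamma(\xi(\theta))\qquad\text{uniformly on }\Omega .
\]
By \eqref{eq:step2} and homogeneity, the map
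\[
\iota(\theta)=\frac{2c'}{p^{\dim X}n'}\,\big(\xi(\theta),n'/2\big)
\]
has the required properties once $n'$ is large.
\end{proof}

\begin{thebibliography}{SVdB97}

\bibitem[AL03]{AL} I.~M. Aberbach and G.~J. Leuschke, \emph{The $F$-signature and strong $F$-regularity}, Math. Res. Lett. \textbf{10} (2003).

\bibitem[Ach15]{Ach} P.~Achinger, \emph{A characterization of toric varieties in characteristic $p$}, Int. Math. Res. Not. (2015).

\bibitem[BSZ18]{BSZ} C.~Bachoc, O.~Serra and G.~Z\'emor, \emph{Revisiting Kneser's theorem for field extensions}, Combinatorica \textbf{38} (2018).

\bibitem[Boi95]{Boij} M.~Boij, \emph{Graded Gorenstein Artin algebras whose Hilbert functions have a large number of valleys}, Comm. Algebra \textbf{23} (1995).

\bibitem[Fed83]{Fed} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983).

\bibitem[GKP16]{GKP} D.~Greb, S.~Kebekus and T.~Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016).

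\bibitem[HLX02]{HLX} X.-D. Hou, K.~H. Leung and Q.~Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory \textbf{97} (2002).

\bibitem[HK00]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000).

\bibitem[HL02]{HL} C.~Huneke and G.~J. Leuschke, \emph{Two theorems about maximal Cohen--Macaulay modules}, Math. Ann. \textbf{324} (2002).

\bibitem[Kur06]{Kur} K.~Kurano, \emph{The singular Riemann--Roch theorem and Hilbert--Kunz functions}, J. Algebra \textbf{304} (2006).

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LP24]{LP24} S.~Lee and S.~Pande, \emph{The $F$-signature function on the ample cone}, Int. Math. Res. Not. (2024); arXiv:2210.00566.

\bibitem[LP26]{LP26} S.~Lee and S.~Pande, \emph{The $F$-signature function on the big cone}, arXiv:2609.36321.

\bibitem[LuP26]{LuP} H.~Luo and T.~Polstra, \emph{Uniform bounds of $F$-signature and effective ideal containments}, arXiv:2611.25974.

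\bibitem[MM23]{MM} C.~Meng and A.~Mukhopadhyay, \emph{$h$-function, Hilbert--Kunz density function and Frobenius--Poincar\'e function}, arXiv:2310.10270.

\bibitem[SS10]{SS} K.~Schwede and K.~E. Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010).

\bibitem[SVdB97]{SVdB} K.~E. Smith and M.~Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. \textbf{75} (1997).

\bibitem[Sta78]{Sta} R.~P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. \textbf{28} (1978).

\bibitem[Sun08]{Sun} X.~Sun, \emph{Direct images of bundles under Frobenius morphism}, Invent. Math. \textbf{173} (2008).

\bibitem[Tho00]{Tho} J.~F. Thomsen, \emph{Frobenius direct images of line bundles on toric varieties}, J. Algebra \textbf{226} (2000).

\bibitem[Tuc12]{Tuc} K.~Tucker, \emph{$F$-signature exists}, Invent. Math. \textbf{190} (2012).

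\bibitem[VK12]{VK} M.~Von Korff, \emph{The $F$-signature of toric varieties}, Ph.D. thesis, University of Michigan, 2012.

\end{thebibliography}

\end{document}
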